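\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[unicode,breaklinks=true,colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\lN}{\ell^2_N}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\adj}{adj}
\allowdisplaybreaks[2]

\begin{document}
\title[Maximal regularity in $C^1$ domains]{A short proof of maximal
regularity for the Stokes operator in bounded $C^1$ domains}
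\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liang's $L^q(\Omega;\ell^2)$ resolvent
estimate for the Dirichlet Stokes system on a bounded $C^1$ domain
$\Omega\subset\R^d$, for all $d\geq2$ and $1<q<\infty$.
This estimate yields maximal regularity for the Stokes operator.
The only facts from the $L^q$ theory of the Stokes system that we use
are two classical ones without a spectral parameter: the stationary
$W^{1,q}$ estimate and the Helmholtz decomposition.
We combine them by means of test functions built from a
divergence-free mollifier.
No $L^q$ resolvent estimate is assumed, so the argument also reproves
the bounded-domain theorem of Geng and Shen.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix a bounded connected domain $\Omega\subset\R^d$, $d\geq2$, of class
$C^1$, and an angle $0<\theta<\pi/2$. Given
$N\in\mathbb N\cup\{\infty\}$ and parameters
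$\lambda_1,\lambda_2,\ldots$ in the sector
\[
 \Sigma_\theta=\{z\in\C\setminus\{0\}:|\arg z|<\pi-\theta\},
\]
we study the $N$ resolvent problems
\begin{equation}\label{eq:resolvent}
 \left\{\begin{aligned}
 -\Delta u_j+\nabla p_j+\lambda_ju_j&=F_j&&\text{in }\Omega,\\
 \div u_j&=0&&\text{in }\Omega,\\
 u_j&=0&&\text{on }\partial\Omega.
 \end{aligned}\right.
\end{equation}
Liang \cite{Liang} recently obtained a square-function bound for the
solutions that does not depend on $N$ or on the parameters.
Our purpose is to prove that bound by a shorter and more elementary
argument.

For smooth domains, analyticity and maximal regularity go back to
Solonnikov \cite{Solonnikov}, Giga \cite{Giga} and Giga and Sohr
\cite{Giga-Sohr}; Farwig and Sohr \cite{Farwig-Sohr} treated the
resolvent problem by perturbation from the half-space.
The link between maximal regularity and $\cR$-bounded resolvents is
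due to Weis \cite{Weis}.
Geissert, Heck, Hieber and Sawada \cite{GHHS} showed that on uniform
$C^3$ domains the Helmholtz decomposition implies maximal regularity.

On Lipschitz domains the range of $q$ is restricted.
Resolvent estimates and maximal regularity in an interval around $q=2$
were proved by Shen \cite{Shen-2012} and Kunstmann and Weis
\cite{Kunstmann-Weis} for $d\geq3$, and by Gabel and Tolksdorf
\cite{Gabel-Tolksdorf} for $d=2$.
See \cite{Geng-Shen-infty,Shen-2026} for solenoidal forces and
$q=\infty$.
On $C^1$ domains, Geng and Shen \cite{Geng-Shen} reached all
$1<q<\infty$ for a single parameter, and Liang extended their result
as follows.

\begin{thm}[{\cite[Theorem 1.1]{Liang}}]\label{thm:main}
Suppose $1<q<\infty$, $\lambda_j\in\Sigma_\theta$ and
$(F_j)\in L^q(\Omega;\lN(\C^d))$, and write
$\rho_j=(1+|\lambda_j|)^{1/2}$.
Then each problem \eqref{eq:resolvent} has exactly one solution
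$(u_j,p_j)\in W^{1,q}_0(\Omega;\C^d)\times L^q_0(\Omega)$, and
\begin{equation}\label{eq:main}
 \|(\rho_j\nabla u_j)_j\|_{L^q(\Omega;\lN)}
 +\|(\rho_j^2u_j)_j\|_{L^q(\Omega;\lN)}
 \leq C\|(F_j)_j\|_{L^q(\Omega;\lN)}
\end{equation}
with $C=C(d,q,\theta,\Omega)$.
\end{thm}

Theorem \ref{thm:general} below also covers $\lambda_j=0$, forces in
divergence form, prescribed divergence and the pressure.

For the Stokes operator $A_q$ on $L^q_\sigma(\Omega)$, estimate
\eqref{eq:main} shows that
$\{\lambda(\lambda+A_q)^{-1}:\lambda\in\Sigma_\theta\}$ is
$\cR$-bounded for every $\theta$.
As in \cite[Corollary 1.2]{Liang}, it then follows from
\cite[Theorem 4.2]{Weis} that $A_q$ has maximal $L^r$-regularity on
$(0,\infty)$ for all $1<r<\infty$.

The proof in \cite{Liang} takes solvability from \cite{Geng-Shen} and
carries the scheme of that paper through in $L^q(\ell^2)$.
It uses Fourier multipliers in $\R^d$, explicit boundary symbols in
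the half-space, a perturbation to Lipschitz graphs, a localization
with pressure terms in negative norms, and a bootstrap in $q$.
We use none of these steps.
Our starting point is that \eqref{eq:resolvent} behaves like the
stationary system below the length $1/\rho_j$, and like the Helmholtz
decomposition $F_j=\lambda_ju_j+\nabla p_j$ far above it.
Both limiting problems have a classical $L^q$ theory on $C^1$ domains
\cite{GSS,Simader-Sohr}.
Neither involves $\lambda_j$, so the $\ell^2$-valued versions are
automatic.
For $q\geq2$ we argue in three steps.
\begin{enumerate}[(1)]
\item The stationary estimate bounds the solution by the data and by
its own local averages (Lemma \ref{lem:small}).
\item An energy estimate bounds these averages by the data and by a
mollification of $u_j$ at a scale much larger than $1/\rho_j$
(Lemma \ref{lem:energy}).
\item The Helmholtz projection bounds this mollification by the data
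and an error that can be absorbed (Proposition \ref{prop:large}).
\end{enumerate}
All test functions in these steps are solenoidal, so the pressure never
appears. The range $q<2$ follows by duality.

Several ingredients are borrowed.
The mollifier is that of Sch\"oberl \cite{Schoberl} and Christiansen
and Winther \cite{Christiansen-Winther}, in the form given by Ern and
Guermond \cite{Ern-Guermond}.
Cutting off a potential in order to stay solenoidal is a device of Hopf
\cite{Hopf}.
Lemma \ref{lem:Helmholtz} adapts the variational translation argument
of Savar\'e \cite{Savare}.
Localization at a large multiple of $|\lambda|^{-1/2}$ is the basis of
the $L^\infty$ theory in \cite{AGH,Geng-Shen-infty}, and the separation
of a Stokes scale from a Darcy scale is familiar from homogenization
\cite{Shen-Darcy}.
The final duality step is the same as in \cite{Liang}.

Section \ref{sec:prelim} lists the results that we quote.
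The mollifier is constructed in Section \ref{sec:mollifier} and used in
Section \ref{sec:local} to obtain two $L^2$ estimates.
Section \ref{sec:bounded} contains the proof of Theorem \ref{thm:main}.

\section{Notation and preliminaries}\label{sec:prelim}

Functions on $\Omega$ are extended by zero to $\R^d$.
We write $\pair gh=\int_{\R^d}g\cdot\overline h$ and use the conventions
$(\nabla u)_{\alpha k}=\partial_ku_\alpha$,
$(\div f)_\alpha=\sum_k\partial_kf_{\alpha k}$ and
$(v\otimes w)_{\alpha k}=v_\alpha w_k$.
For a sequence $h=(h_j)$, set
\[
 \|h\|_s=\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_{L^s(\R^d)},
\]
and abbreviate $\|g\|_s+\|h\|_s$ to $\|g,h\|_s$.
Scalars and operators act on sequences term by term; thus $\rho^2u$
means $(\rho_j^2u_j)_j$.
Constants implied by $\lesssim$ depend only on $d$, $\theta$, $\Omega$,
the Lebesgue exponent, and any subscript shown.

\subsection{Function spaces and classical results}

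Let $1<s<\infty$ and $s'=s/(s-1)$.
The space $L^s_0$ consists of the functions in $L^s(\Omega)$ with mean
zero. Put
\[
 \cD=\{v\in C_c^\infty(\Omega;\C^d):\div v=0\},\qquad
 V_s=\{v\in W^{1,s}_0(\Omega;\C^d):\div v=0\}.
\]
Then $\cD$ is dense in $V_s$ \cite[Section III.4]{Galdi}.
Its closure in $L^s$ is denoted by $L^s_\sigma$, and $P$ is the
orthogonal projection of $L^2(\Omega;\C^d)$ onto $L^2_\sigma$.
We shall work with the system
\begin{equation}\label{eq:general}
 -\Delta u+\nabla p+\lambda u=F+\div f,\qquad \div u=g
 \quad\text{in }\Omega,\qquad u|_{\partial\Omega}=0.
\end{equation}

\begin{thm}[Stationary estimates]\label{thm:classical}
Let $1<s<\infty$.
\begin{enumerate}[\rm(a)]
\item If $\lambda=0$, $F,f\in L^s(\Omega)$ and $g\in L^s_0$, then
\eqref{eq:general} has a unique solution
$(u,p)\in W^{1,s}_0\times L^s_0$, and
$\|u,\nabla u,p\|_s\lesssim\|F,f,g\|_s$.
\item $\|Pb\|_s\lesssim\|b\|_s$ for all
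$b\in L^2(\Omega;\C^d)\cap L^s(\Omega;\C^d)$.
\end{enumerate}
\end{thm}

Part (a) is due to Galdi, Simader and Sohr \cite{GSS}; see also
\cite[Theorem 2.6]{Dong-Kim}.
Part (b) is the Helmholtz decomposition of Simader and Sohr
\cite{Simader-Sohr}.
By the Marcinkiewicz--Zygmund theorem \cite[Theorem 5.5.1]{Grafakos},
a bounded linear operator between $L^s$ spaces, applied term by term,
is bounded between the corresponding $L^s(\ell^2)$ spaces.
Hence both estimates hold for sequences, uniformly in $N$.

We also use the Fefferman--Stein inequality \cite{Fefferman-Stein}
for the centered Hardy--Littlewood maximal operator $M$:
\begin{equation}\label{eq:FS}
 \|(Mh_j)_j\|_s\lesssim\|h\|_s,\qquad 1<s<\infty.
\end{equation}

\subsection{Local averages}

For $x\in\R^d$ and $r>0$, let
\[
 \omega_{x,r}(z)=c_dr^{-d}\exp\Big(-\sqrt{1+|z-x|^2/r^2}\,\Big),
\]
where $c_d$ makes the integral equal to one.
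The weight $\omega=\omega_{x,r}$ satisfies
\begin{equation}\label{eq:weight}
 |\nabla\omega|\leq r^{-1}\omega,\qquad
 |\nabla^2\omega|\lesssim r^{-2}\omega,\qquad
 \omega(z)\leq e^{|z-z'|/r}\omega(z').
\end{equation}
Define the averages
\[
 E_th(x)=\frac1{|B(x,3t)|}\int_{B(x,3t)}|h|,\qquad
 Q_rh(x)=\Big(\int|h|^2\omega_{x,r}\Big)^{1/2}.
\]

\begin{lem}[Averages]\label{lem:averages}
The following estimates hold.
\begin{enumerate}[\rm(a)]
\item $\int|g||h|\leq\int Q_rg\,Q_rh$.
\item If $t\leq r$, then $Q_r(E_th)\lesssim Q_rh$.
\item If $t=\kappa r$ with $0<\kappa\leq1$, then
$E_th\lesssim_\kappa Q_rh$ and $Q_r(E_th)\lesssim_\kappa Mh$.
\item If $2\leq q<\infty$, then
$\|(Q_{r_j}h_j)_j\|_q\lesssim\|h\|_q$ for any radii $r_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\int\omega_{x,r}(z)\,dx=1$, part (a) follows from Fubini's
theorem and the Cauchy--Schwarz inequality.
Part (b) follows from Minkowski's inequality and the last bound in
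\eqref{eq:weight}.
For (c), note that $\omega_{x,r}\gtrsim r^{-d}$ on $B(x,3t)$, and that
$E_th(z)\leq(1+|z-x|/t)^dMh(x)$.
For (d), take $0\leq w\in L^{(q/2)'}$.
As $\omega_{0,r}$ is radially decreasing with integral one,
$\omega_{0,r}*w\leq Mw$. Therefore
\[
 \int w\sum_j(Q_{r_j}h_j)^2\leq\int Mw\sum_j|h_j|^2
 \lesssim\|w\|_{L^{(q/2)'}}\|h\|_q^2.\qedhere
\]
\end{proof}

\section{A divergence-free mollifier}\label{sec:mollifier}

The outward unit normal $n$ is continuous on $\partial\Omega$.
We may thus fix $X\in C_c^\infty(\R^d;\R^d)$ with $|X|\leq2$ on $\R^d$
and $|X-2n|\leq1/2$ on $\partial\Omega$. For $|y|\leq1$, put
\[
 \Phi_t^y(x)=x+t(X(x)+y),\qquad J_t=\nabla\Phi_t^y=I+t\nabla X.
\]
If $z\in\partial\Omega$ and $x$ is close to $z$, then
$(X(x)+y)\cdot n(z)>0$.
So a short segment starting at $x$ in the direction $X(x)+y$ can cross
$\partial\Omega$ only outward.
Consequently there is $t_0\in(0,1]$ such that
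$t_0\|\nabla X\|_\infty\leq1/2$ and
\begin{equation}\label{eq:outside}
 \Phi_t^y(\R^d\setminus\Omega)\subset\R^d\setminus\Omega,
 \qquad 0\leq t\leq t_0,\quad|y|\leq1.
\end{equation}
Each of these maps is a diffeomorphism of $\R^d$ and moves points by at
most $3t$.

Fix $0\leq\eta\in C_c^\infty(B(0,1))$ with $\int\eta=1$.
For a vector field $v$, set
\[
 w_t^y=(\adj J_t)\,v\circ\Phi_t^y,\qquad Z_t^y=J_t^{-1}(X+y),
\]
where $\adj J=(\det J)J^{-1}$, and define
\[
 S_tv=\int\eta(y)\,w_t^y\,dy,\qquad
 K_tv=\int_0^t\!\int\eta(y)
 \big(Z_\tau^y\otimes w_\tau^y-w_\tau^y\otimes Z_\tau^y\big)\,dy\,d\tau.
\]
The matrix $K_tv$ is antisymmetric, and it will serve as a potential
for $v-S_tv$. We denote the $L^2(\R^d)$ adjoint of $S_t$ by $S_t^*$.

\begin{lem}[Properties of the mollifier]\label{lem:mollifier}
Let $0<t\leq r\leq t_0$ and $1<s<\infty$.
\begin{enumerate}[\rm(a)]
\item For $v\in L^s(\Omega;\C^d)$, the fields $S_tv$ and $S_t^*v$ belong
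to $C_c^\infty(\R^d;\C^d)$, and
\begin{gather}
 |S_tv|+t|\nabla S_tv|+|S_t^*v|+t|\nabla S_t^*v|\lesssim E_tv,
 \label{eq:smooth}\\
 Q_r(S_tv)\leq(1+Ct/r)\,Q_rv,\qquad Q_r(K_tv)\lesssim t\,Q_rv.
 \label{eq:contraction}
\end{gather}
\item For $v\in V_s$ and $W=|v|+|\nabla v|$,
\begin{equation}\label{eq:gradient}
 |\nabla S_tv|\lesssim E_tW,\qquad
 |v-S_tv|\lesssim t\,MW,\qquad
 Q_r(\nabla K_tv)\lesssim t\,Q_rW.
\end{equation}
\item For $v\in L^s_\sigma$ and $\omega\in C^\infty(\R^d)$, we have
$S_tv\in V_s$ and
\begin{equation}\label{eq:test}
 \div(\omega K_tv)=\omega(v-S_tv)+(K_tv)\nabla\omega\in L^s_\sigma.
\end{equation}
If $v\in V_s$, this field belongs to $V_s$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The bounds.}
The operator $S_t$ has the smooth kernel
\[
 k(x,z)=t^{-d}\eta\Big(\frac{z-x}t-X(x)\Big)\adj J_t(x).
\]
It vanishes for $|x-z|\geq3t$ and satisfies
$|k|+t|\nabla_{x,z}k|\lesssim t^{-d}$, which gives \eqref{eq:smooth}.
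We have $J_t=I+O(t)$, and $\omega\leq e^{3t/r}\omega\circ\Phi_t^y$ for
$\omega=\omega_{x,r}$.
A change of variables therefore gives $Q_rw_t^y\leq(1+Ct/r)Q_rv$.
Minkowski's inequality now proves \eqref{eq:contraction}.
Differentiating under the integral sign, we obtain
\begin{equation}\label{eq:gradK}
 |\nabla S_tv|\lesssim E_tW,\qquad
 |\nabla K_tv|\lesssim\int_0^tE_\tau W\,d\tau.
\end{equation}
This yields the first and, by Lemma \ref{lem:averages}(b), the third
estimate in \eqref{eq:gradient}.
The second follows from \eqref{eq:gradK} and the identity
$v-S_tv=\div K_tv$, which we prove next.

\emph{The potential.}
Let $v\in\cD$, and drop the indices $t$ and $y$ from $\Phi,J,w,Z$.
By the Piola identity, $\div w=(\det J)(\div v)\circ\Phi=0$.
Put $D=\partial_t-Z\cdot\nabla$.
The definition of $Z$ says that $D\Phi=0$.
Taking the gradient gives $DJ=J\nabla Z$, and hence
$D\det J=(\det J)\div Z$.
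Applying $D$ to $Jw=(\det J)\,v\circ\Phi$, we find
$Dw+(\nabla Z)w=w\div Z$. Since $\div w=0$, this is Cartan's formula
\[
 \partial_tw=\div(w\otimes Z-Z\otimes w).
\]
Integration in $t$ and $y$ gives $v-S_tv=\div K_tv$, and so the identity
in \eqref{eq:test}.

The set of all $x$ such that $\Phi_\tau^y(x)\in\supp v$ for some
$0\leq\tau\leq t_0$ and $|y|\leq1$ is compact.
By \eqref{eq:outside} it lies in $\Omega$.
Thus $S_tv\in\cD$ and $K_tv\in C_c^\infty(\Omega)$.
Since $\omega K_tv$ is antisymmetric, $\div(\omega K_tv)\in\cD$.
Finally, the definitions, \eqref{eq:smooth} and \eqref{eq:gradK} show
that $S_t:L^s\to W^{1,s}$ is bounded, and that $K_t$ is bounded on
$L^s(\R^d)$ and on $W^{1,s}(\R^d)$.
Part (c) follows by density.
\end{proof}

\section{Two local \texorpdfstring{$L^2$}{L2} estimates}\label{sec:local}

Both estimates in this section come from the test field
\eqref{eq:test}.
In the proofs we fix $x\in\R^d$ and write $\omega=\omega_{x,r}$ and
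$\|h\|_\omega=Q_rh(x)$.

\subsection{The energy estimate}

When $g=0$, a solution $u\in V_q$ of \eqref{eq:general} satisfies
\begin{equation}\label{eq:weak}
 \pair{\nabla u}{\nabla\varphi}+\lambda\pair u\varphi
 =\pair F\varphi-\pair f{\nabla\varphi},\qquad\varphi\in V_{q'}.
\end{equation}
From now on $\lambda\in\Sigma_\theta\cup\{0\}$, and
\[
 \rho=(1+|\lambda|)^{1/2},\qquad
 U=\rho^2|u|+\rho|\nabla u|,\qquad G=|F|+\rho|f|.
\]
The sector condition is used only through the inequality
\begin{equation}\label{eq:sector}
 |a+\lambda b|\geq\sin(\theta/2)(a+|\lambda|b),\qquad a,b\geq0.
\end{equation}
If $q\geq2$, we may take $\varphi=\rho^2u$ in \eqref{eq:weak}.
With \eqref{eq:sector} and Poincar\'e's inequality this gives
$\int U^2\lesssim\int GU$, and hence
\begin{equation}\label{eq:global}
 \|U\|_{L^2}\lesssim\|G\|_{L^2}.
\end{equation}
Here is a local version.

\begin{lem}[Local energy]\label{lem:energy}
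There is $L=L(d,\theta,\Omega)\geq2$ with the following property.
Suppose that $u$ satisfies \eqref{eq:weak} with $q\geq2$, that
$\rho t\geq L$, and that $r=Lt\leq t_0$. Then
\[
 Q_rU\lesssim Q_rG+Q_r(\rho^2S_tu)\qquad\text{on }\R^d.
\]
\end{lem}

\begin{proof}
In this proof the implicit constants do not depend on $L$.
Since $\rho\geq L^2\geq4$, we have $|\lambda|\geq\rho^2/2$.
By Lemma \ref{lem:mollifier}(c), the field
\[
 \varphi=\omega(u-S_tu)+(K_tu)\nabla\omega
\]
belongs to $V_2\subset V_{q'}$.
Write $\varphi=\omega(u+\alpha)$ and
$\nabla\varphi=\omega(\nabla u+\beta)$. By \eqref{eq:weight},
\begin{align*}
 |\alpha|&\leq|S_tu|+r^{-1}|K_tu|,\\
 |\beta|&\lesssim|\nabla S_tu|
 +r^{-1}\big(|u|+|S_tu|+|\nabla K_tu|\big)+r^{-2}|K_tu|.
\end{align*}
Lemmas \ref{lem:mollifier} and \ref{lem:averages}(b) give
\[
 \|\alpha\|_\omega\lesssim\|S_tu\|_\omega+L^{-1}\|u\|_\omega,\qquad
 \|\beta\|_\omega\lesssim t^{-1}\|u\|_\omega
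 +L^{-1}\|\nabla u\|_\omega.
\]
As $t^{-1}\leq\rho/L$, it follows that
\[
 \mathcal E:=\rho^2\|\alpha\|_\omega+\rho\|\beta\|_\omega
 \lesssim\|\rho^2S_tu\|_\omega+L^{-1}\|U\|_\omega.
\]
With this choice of $\varphi$, equation \eqref{eq:weak} reads
\[
 \|\nabla u\|_\omega^2+\lambda\|u\|_\omega^2
 =\int\omega\Big(F\cdot\overline{(u+\alpha)}
 -f:\overline{(\nabla u+\beta)}
 -\lambda u\cdot\overline\alpha-\nabla u:\overline\beta\Big).
\]
Multiplying by $\rho^2$ and using \eqref{eq:sector}, we get
\[
 \|U\|_\omega^2\lesssim\|G\|_\omega\|U\|_\omega
 +(\|G\|_\omega+\|U\|_\omega)\,\mathcal E.
\]
Thus $\|U\|_\omega\lesssim\|G\|_\omega+\mathcal E$.
For large $L$ the term $L^{-1}\|U\|_\omega$ can be absorbed.
\end{proof}

The number $L$ is fixed for the rest of the paper.

\subsection{The Helmholtz projection of a smooth field}

The projection of a smooth field need not vanish on $\partial\Omega$,
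so it cannot be used in \eqref{eq:weak}.
The next lemma shows that it is close to its mollification, which can.

\begin{lem}[Approximation of projected fields]\label{lem:Helmholtz}
Let $b\in C_c^\infty(\R^d;\C^d)$ and $v=P(b|_\Omega)$.
For $0<\tau\leq r\leq t_0$,
\[
 Q_rv+(r/\tau)^{1/2}Q_r(v-S_\tau v)\lesssim Mv+r\,Q_r(\nabla b)
 \qquad\text{on }\R^d.
\]
\end{lem}

\begin{proof}
Put $e=v-S_\tau v$, $K=K_\tau v$ and
$B=\|v\|_\omega+r\|\nabla b\|_\omega$.
The field $\div(\omega K)=\omega e+K\nabla\omega$ lies in $L^2_\sigma$,
so it is orthogonal to $v-b$. Therefore
\[
 \pair v{\omega e}=-\pair{\nabla b}{\omega K}-\pair v{K\nabla\omega}.
\]
By \eqref{eq:weight} and \eqref{eq:contraction}, we have
$|\pair v{\omega e}|\lesssim(\tau/r)B^2$.
Using now the first estimate in \eqref{eq:contraction}, we obtain
\begin{equation}\label{eq:Savare}
 \|e\|_\omega^2
 =2\Rea\pair v{\omega e}+\|S_\tau v\|_\omega^2-\|v\|_\omega^2
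 \leq C(\tau/r)B^2.
\end{equation}
It remains to bound $B$.
Apply \eqref{eq:Savare} with $\tau=\kappa r$, where $\kappa\in(0,1]$ is
fixed so that $C\kappa\leq1/4$.
By \eqref{eq:smooth} and Lemma \ref{lem:averages}(c),
\[
 \|v\|_\omega\leq\tfrac12B+\|S_{\kappa r}v\|_\omega
 \leq\tfrac12B+C'Mv(x).
\]
Hence $B\lesssim Mv(x)+r\|\nabla b\|_\omega$.
\end{proof}

\section{A bounded \texorpdfstring{$C^1$}{C1} domain}\label{sec:bounded}

We prove the following statement, which is
\cite[Theorem 5.1]{Liang}.
Taking $f=0$ and $g=0$ gives Theorem \ref{thm:main}.

\begin{thm}[The generalized system]\label{thm:general}
Let $1<q<\infty$, $\lambda_j\in\Sigma_\theta\cup\{0\}$,
$F_j,f_j\in L^q(\Omega)$ and $g_j\in L^q_0$.
For each $j$, system \eqref{eq:general} with these data has a unique
solution $(u_j,p_j)\in W^{1,q}_0\times L^q_0$, and
\begin{equation}\label{eq:general-est}
 \|\rho\nabla u,\rho^2u,p\|_q\lesssim\|F,\rho f,\rho^2g\|_q.
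\end{equation}
\end{thm}

In the next two subsections we assume that $2\leq q<\infty$ and
$N<\infty$, and that $u_j\in V_q$ satisfies \eqref{eq:weak} with data
$\lambda_j,F_j,f_j$.
In particular $\|U\|_q<\infty$, which justifies the absorptions below.
We omit the index $j$ in formulas that concern a single term.

\subsection{Small scales}

\begin{lem}[Reduction to averages]\label{lem:small}
There is $\varepsilon=\varepsilon(d,q,\Omega)\in(0,t_0]$ such that
\[
 \|U\|_q\lesssim\|G\|_q+\|(E_{\varepsilon/\rho_j}U_j)_j\|_q.
\]
\end{lem}

\begin{proof}
Put $t_j=\varepsilon/\rho_j$; the implicit constants below do not depend
on $\varepsilon$. By \eqref{eq:smooth} and \eqref{eq:gradient},
\begin{equation}\label{eq:small-u}
 \rho^2|u|\leq\rho^2|S_tu|+\rho^2|u-S_tu|
 \lesssim E_tU+\varepsilon MU.
\end{equation}
To estimate the gradient, take matrix fields $H_j$ on $\Omega$ with
$\|H\|_{q'}\leq1$.
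Let $\varphi_j\in V_{q'}$ solve the stationary problem with force
$-\div H_j$.
By Theorem \ref{thm:classical}(a), the functions
$W_j=|\varphi_j|+|\nabla\varphi_j|$ satisfy $\|W\|_{q'}\lesssim1$.
Testing the equation for $\varphi$ with $u$, and \eqref{eq:weak} with
$e=\varphi-S_t\varphi\in V_{q'}$, gives
\[
 \pair{\nabla u}H=\pair{\nabla u}{\nabla\varphi}
 =\pair{\nabla u}{\nabla S_t\varphi}+\pair{F-\lambda u}e
 -\pair f{\nabla e}.
\]
By \eqref{eq:gradient} we have $|\nabla S_t\varphi|\lesssim E_tW$,
$|e|\lesssim tMW$ and $|\nabla e|\lesssim MW$.
Since $\int U\,E_tW=\int W\,E_tU$ and $\rho t=\varepsilon$,
\[
 |\pair{\rho\nabla u}H|\lesssim\int(E_tU+G+\varepsilon U)\,MW.
\]
Sum over $j$, apply H\"older's inequality and \eqref{eq:FS}, and take
the supremum over $H$.
Together with \eqref{eq:small-u} and \eqref{eq:FS}, this yields
$\|U\|_q\lesssim\|E_tU,G\|_q+\varepsilon\|U\|_q$.
Now choose $\varepsilon$ small.
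\end{proof}

\subsection{Large scales}

\begin{prop}[Estimate of the averages]\label{prop:large}
There is $R=R(d,q,\theta,\Omega)\geq L$ such that, if
$r_j=LR^2/\rho_j\leq t_0$ for all $j$, then
\[
 \|(Q_{r_j}U_j)_j\|_q\lesssim\|G\|_q.
\]
\end{prop}

\begin{proof}
The implicit constants in this proof do not depend on $R$.
We use the three scales
\[
 \tau_j=R/\rho_j,\qquad t_j=R^2/\rho_j,\qquad r_j=Lt_j.
\]
Lemmas \ref{lem:energy} and \ref{lem:averages}(d) give
\begin{equation}\label{eq:large-1}
 \|Q_rU\|_q\lesssim\|G\|_q+\|\rho^2S_tu\|_q.
\end{equation}
We estimate the last term by duality.
Take vector fields $H_j$ on $\Omega$ with $\|H\|_{q'}\leq1$, and put
\[
 b_j=S_{t_j}^*H_j,\qquad v_j=P(b_j|_\Omega),\qquad W_j=Mv_j+MH_j.
\]
By \eqref{eq:smooth}, $|b|+t|\nabla b|\lesssim E_tH\leq MH$.
Hence Theorem \ref{thm:classical}(b) and \eqref{eq:FS} give
$\|W\|_{q'}\lesssim1$.
Moreover, $rQ_r(\nabla b)\lesssim MH$ by Lemma \ref{lem:averages}(c)
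with $\kappa=1/L$.
Lemma \ref{lem:Helmholtz} now shows that $Q_rv\lesssim W$.
By the same lemma, \eqref{eq:smooth} and Lemma \ref{lem:averages}(b),
\begin{equation}\label{eq:large-2}
 Q_r(v-S_\tau v)\lesssim R^{-1/2}W,\qquad
 Q_r(S_\tau v)+\tau Q_r(\nabla S_\tau v)\lesssim W.
\end{equation}
Since $u\in L^2_\sigma$, we have $\pair{S_tu}H=\pair ub=\pair uv$.
Testing \eqref{eq:weak} with $S_\tau v\in V_2$, we find
\[
 \lambda\pair{S_tu}H
 =\lambda\pair u{v-S_\tau v}+\pair F{S_\tau v}
 -\pair{f+\nabla u}{\nabla S_\tau v}.
\]
Recall that $\rho^2/2\leq|\lambda|\leq\rho^2$ and $\rho\tau=R$.
By Lemma \ref{lem:averages}(a) and \eqref{eq:large-2},
\[
 |\pair{\rho^2S_tu}H|\lesssim\int\big(Q_rG+R^{-1/2}Q_rU\big)W.
\]
Summing over $j$ and using H\"older's inequality and Lemma
\ref{lem:averages}(d), we conclude that
\[
 \|\rho^2S_tu\|_q\lesssim\|G\|_q+R^{-1/2}\|Q_rU\|_q.
\]
Insert this into \eqref{eq:large-1} and choose $R$ large.
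\end{proof}

\subsection{Solvability and the proof of the theorem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By monotone convergence we may assume that $N<\infty$.
Until the last step we also assume that $g=0$.

\emph{Existence and uniqueness.}
The left-hand side of \eqref{eq:weak} defines an operator
$T_{\lambda,q}$ from $V_q$ to the antidual of $V_{q'}$.
Its adjoint is $T_{\overline\lambda,q'}$.
By the Hahn--Banach theorem, every element of this antidual has the form
$\varphi\mapsto\pair f{\nabla\varphi}$ with $f\in L^q$.
Theorem \ref{thm:classical}(a) thus shows that $T_{0,q}$ and its adjoint
are onto, so $T_{0,q}$ is invertible.
By Rellich's theorem $T_{\lambda,q}-T_{0,q}$ is compact.
For $q\geq2$, the operator $T_{\lambda,q}$ is injective by
\eqref{eq:global}, and hence invertible.
Taking adjoints gives invertibility for $q<2$.

So \eqref{eq:weak} has a unique solution $u_j\in V_q$.
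Since $T_{0,q}$ is injective, $u_j$ is the velocity of the stationary
problem with force $F_j-\lambda_ju_j+\div f_j$.
Theorem \ref{thm:classical}(a) provides the unique pressure
$p_j\in L^q_0$, together with the bound $\|p\|_q\lesssim\|G,U\|_q$.
It therefore suffices to prove
\begin{equation}\label{eq:goal}
 \|U\|_q\lesssim\|G\|_q.
\end{equation}

\emph{The range $q\geq2$.}
Let $\varepsilon$ and $R$ be as in Lemma \ref{lem:small} and Proposition
\ref{prop:large}, and put $\rho_*=LR^2/t_0$.
After splitting the sequence in two, we may assume that either all
$\rho_j\geq\rho_*$ or all $\rho_j<\rho_*$.
In the first case,
$E_{\varepsilon/\rho_j}U_j\lesssim Q_{r_j}U_j$ by Lemma
\ref{lem:averages}(c) with $\kappa=\varepsilon/(LR^2)$.
Then \eqref{eq:goal} follows from Lemma \ref{lem:small} and Proposition
\ref{prop:large}.
In the second case, $\varepsilon/\rho_*<\varepsilon/\rho_j\leq1$.
So $E_{\varepsilon/\rho_j}U_j$ is supported in a fixed bounded set and
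is at most $C\|U_j\|_{L^2}$. By \eqref{eq:global},
\[
 \|(E_{\varepsilon/\rho_j}U_j)_j\|_q\lesssim\|U\|_2
 \lesssim\|G\|_2\lesssim\|G\|_q,
\]
and Lemma \ref{lem:small} again gives \eqref{eq:goal}.

\emph{The range $q<2$.}
Given $\widetilde F_j,\widetilde f_j\in L^{q'}(\Omega)$, let
$w_j\in V_{q'}$ be the solution with these data and with parameter
$\overline{\lambda_j}$.
Using each of $u_j$ and $w_j$ as a test function for the other, we get
\[
 \pair{\rho^2u}{\widetilde F}-\pair{\rho\nabla u}{\rho\widetilde f}
 =\pair F{\rho^2w}-\pair{\rho f}{\rho\nabla w}.
\]
By \eqref{eq:goal} at the exponent $q'$, the sum over $j$ of the
right-hand sides is at most
$C\|G\|_q\|\widetilde F,\rho\widetilde f\|_{q'}$ in absolute value.
This proves \eqref{eq:goal} by duality.

\emph{Nonzero divergence.}
Let $(b_j,\pi_j)$ solve the stationary problem with zero force and
divergence $g_j$.
Theorem \ref{thm:classical}(a), applied to the sequence $\rho^2g$, gives
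$\|\rho\nabla b,\rho^2b,\pi\|_q\lesssim\|\rho^2g\|_q$.
The pair $(u_j,p_j)$ solves \eqref{eq:general} if and only if
$(u_j-b_j,p_j-\pi_j)$ solves it with data $(F_j-\lambda_jb_j,f_j,0)$.
The case $g=0$ now yields \eqref{eq:general-est}.
\end{proof}

\begin{rem}
The $C^1$ assumption was used only in Theorem \ref{thm:classical} and in
the choice of $X$.
A smooth field satisfying \eqref{eq:outside} exists on every bounded
Lipschitz domain \cite[Section 2.2]{Ern-Guermond}, and its size affects
only the radius in the definition of $E_t$ and the constants.
Hence Theorem \ref{thm:general} holds on a bounded connected Lipschitz
domain for every $q$ such that both parts of Theorem
\ref{thm:classical} hold at $s=q$ and $s=q'$.
The hypothesis on $P$ cannot be dropped, by
\cite[Appendix B]{Shen-2026}.
\end{rem}

\end{document}
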